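\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bw}{\mathbf{w}}
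\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}[1]{[\![#1]\!]}
\newcommand{\hs}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Cusp Universality for Random Matrices: The Optimal Tail Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the local eigenvalue statistics of Wigner-type matrices at a cusp of the density are universal as soon as the rescaled entries $\chi$ satisfy $s^4\,\P(s<|\chi|\le s+\sqrt s)\to0$. This holds in both symmetry classes; earlier results required all moments. For real symmetric matrices the condition is optimal: a family of entry distributions containing the Gaussian always yields the universal cusp statistics if and only if it satisfies the condition uniformly. The critical exponent is $4$ for moments, but $7/2$ for power law tails. The obstruction is a resonance of a single large entry with the cusp.
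\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{Wigner-type} matrix is an $N\times N$ Hermitian random matrix with independent entries, up to symmetry, whose laws may depend on the position. Its eigenvalue density vanishes either as a square root, at an edge, or as a cubic root, at a cusp where two intervals of the support meet~\cite{AEK}. The Wigner--Dyson--Mehta conjecture predicts universal local statistics in the bulk, at edges and at cusps. We ask how much integrability of the entries this requires at a cusp.

The cusp statistics were found by Br\'ezin and Hikami~\cite{BrH} for a deformed GUE matrix, where they form the Pearcey process~\cite{TW}. Universality for Wigner-type matrices was proven by Erd\H{o}s, Kr\"uger and Schr\"oder~\cite{EKS} in the complex Hermitian class, and by Cipolloni, Erd\H{o}s, Kr\"uger and Schr\"oder~\cite{CEKS} in the real symmetric class. Erd\H{o}s, Henheik and Riabov~\cite{EHR} extended it to correlated entries. All three works assume that every moment of the entries is finite.

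Much more is known in the other two regimes. In the bulk, $2+\eps$ moments suffice~\cite{Agg}. For the largest eigenvalue of a Wigner matrix, Lee and Yin~\cite{LY} showed that $s^4\,\P(|\chi|>s)\to0$ is necessary and sufficient; at the borderline, single large entries create outliers~\cite{Han}. At the lower edge of a sample covariance matrix the transition occurs at tail index $8/3$, after a deterministic shift~\cite{BLX}.

We show that the condition at the cusp is
\begin{equation}\label{window}
\lim_{s\to\infty}s^4\,\P\big(s<|\chi|\le s+\sqrt s\big)=0 .
\end{equation}
It comes from the following mechanism. Near the cusp the diagonal entries of the resolvent equal real numbers $r_i$, up to fluctuations of order $N^{-1/4}$. Inserting an entry $w$ at position $(i,j)$ multiplies the characteristic polynomial by $1-|w|^2r_ir_j$, up to the same fluctuations. If this number is $O(N^{-1/4})$, we call the entry \emph{resonant}. Such an entry changes the cusp statistics at leading order, much like the inliers of~\cite{ADMV}. With $s\sim\sqrt N$, the quantity in~\eqref{window} is the expected number of resonant entries. The other macroscopic entries, of which there may be almost $N^{1/4}$, only translate the spectrum near the cusp.

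We prove that~\eqref{window} is sufficient (Theorem~\ref{thm:main}). We also prove that every real law violating~\eqref{window} destroys universality in some matrix whose entries have that law or are Gaussian (Theorem~\ref{thm:nec}). If the quantity in~\eqref{window} is bounded, the counterexample has i.i.d.\ entries. If it is unbounded, we do not prove that the Gaussian entries can be dispensed with.

The proof is a comparison with a light tailed matrix, to which~\cite{CEKS} applies. It uses moment matching~\cite{TV} and the entrywise interpolation of laws from~\cite{KY}; separating large from small entries goes back to~\cite{LY}. There are three new difficulties.

The first is that~\eqref{window} leaves no room for the factor $N^\eps$ in the local law. We remove it by means of a cubic loop equation. The use of loop equations for this purpose is due to Bourgade, Mody and Pain~\cite{BMP}; see~\cite{BH} for microscopic loop equations in the bulk and at the edge.

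The second is that no local law at the cusp is known for heavy tails. We avoid proving one in advance. Instead we include the necessary a priori bounds among the observables and transport them along the interpolation.

The third is that the first order effect of the large entries is not small. We identify it as a translation, analogous to the edge shift of sparse matrices~\cite{LS}. At second order the effect has a definite sign, and this gives the necessity.

\medskip
\noindent\textbf{Notations and conventions.} Constants $c,C$, and those implicit in $\lesssim$ and $\sim$, may depend on the constants in the assumptions. We write $\av B=N^{-1}\Tr B$, $\av x=N^{-1}\sum_kx_k$ and $\|x\|_1=\av{|x|}$. Products of vectors are entrywise. The norms $\|B\|_{\hs}$ and $\|B\|_{\max}$ are the unnormalised Hilbert--Schmidt norm and the largest modulus of an entry. The symbol $N^{-\infty}$ denotes a quantity smaller than every power of $N^{-1}$, and ``with very high probability'' means with probability $1-N^{-\infty}$. We write $X\prec Y$ if $|X|\le N^\xi Y$ with very high probability for every $\xi>0$.

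\section{Main results}

Let $H=A+W$, where $A=\diag(a_1,\dots,a_N)$ is deterministic and $W$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) with independent centred entries $w_{ij}$, $i\le j$. Put $\chi_{ij}=\sqrt Nw_{ij}$ and $S=(s_{ij})$, $s_{ij}=\E|w_{ij}|^2$. The Dyson equation
\[
-1/m_i(z)=z-a_i+(Sm(z))_i,\qquad \Im z>0,
\]
has a unique solution with $\Im m_i>0$, and $\av m$ is the Stieltjes transform of the self-consistent density $\rho$.

\begin{assumption}[Tails]\label{ass:A}
There is a non-increasing function $\omega$ with $\omega(s)\to0$ as $s\to\infty$, such that $\P(s<|\chi_{ij}|\le s+\sqrt s)\le\omega(s)s^{-4}$ for all $s\ge1$ and all $i,j,N$.
\end{assumption}

\begin{assumption}[Flatness]\label{ass:B}
We have $|a_i|\le C$ and $c\le Ns_{ij}\le C$. If $\beta=2$, the covariance matrix of $(\Re\chi_{ij},\Im\chi_{ij})$ is at least $c$ for $i<j$.
\end{assumption}

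\begin{assumption}[Physical cusp]\label{ass:C}
The density $\rho$ has a physical cusp point $\bu$ with slope parameter $\gamma\sim1$, and $|m_i(z)|\le C$ for $|\Re z-\bu|\le c$.
\end{assumption}

Physical cusps are defined in~\cite[Section 2]{CEKS}. The point $\bu$ is an exact cusp, with $\rho(\bu+x)\approx\sqrt3\gamma^{4/3}|x|^{1/3}/2\pi$, or the midpoint of a gap of length $\Delta\lesssim N^{-3/4}$, or a local minimum with $\rho(\bu)\lesssim N^{-1/4}$. The Pearcey parameter $\alpha$ equals $0$, $3(\gamma\Delta/4)^{2/3}N^{1/2}$ and $-(\pi\rho(\bu)/\gamma)^2N^{1/2}$, respectively. Let $p_k^{(N)}$ be the $k$-point function of $H$, normalised as a probability density, and let $p_{k,\alpha}$ be the universal limit from~\cite{EKS,CEKS} in the symmetry class of $H$.

With $z_0=\bu+\ii N^{-3/4}$ define
\[
r_i=\Re m_i(z_0),\qquad f_i=\frac{\Im m_i(z_0)}{\av{\Im m(z_0)}},\qquad \delta_{ij}(w)=1-|w|^2r_ir_j ,
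\]
and the corrected cusp location
\begin{equation}\label{bN}
\bu_N=\bu-\frac1N\sum_{i\ne j}f_ir_ir_j^2\;\E\Big[\frac{|w_{ij}|^4}{\delta_{ij}(w_{ij})}\,;\ |\delta_{ij}(w_{ij})|>N^{-1/4}\Big].
\end{equation}

\begin{theorem}\label{thm:main}
Let $H$ be real symmetric or complex Hermitian and satisfy Assumptions~\ref{ass:A}--\ref{ass:C}. For every $k$ there is $c(k)>0$ such that, for every bounded open $\Omega\subset\R^k$ and $F\in C_c^1(\Omega)$,
\begin{equation}\label{univ}
\Big|\int F(x)\Big[\frac{N^{k/4}}{\gamma^k}p_k^{(N)}\Big(\bu_N+\frac x{\gamma N^{3/4}}\Big)-p_{k,\alpha}(x)\Big]\dd x\Big|\le C_{k,\Omega}\|F\|_{C^1}\big(\omega(c\sqrt N)+N^{-1}\big)^{c(k)} .
\end{equation}
Moreover, $N^{3/4}|\bu_N-\bu|=o(\log N)$. It is $o(1)$ if $\omega(s)\log s\to0$, or if $s^4\sup_{i,j,N}\P(|\chi_{ij}|>s)\to0$.
\end{theorem}

\begin{theorem}\label{thm:nec}
Let $\mathcal M$ be a set of laws on $\R$ with mean zero and variance one, and put
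\[
\varphi(s)=\sup_{\mu\in\mathcal M}s^4\mu\big(s<|x|\le s+\sqrt s\big).
\]
\begin{enumerate}
\item[(i)] Suppose that $\mathcal M$ contains the standard Gaussian. Then $\varphi(s)\to0$ if and only if the left side of~\eqref{univ} tends to zero, for all $k$ and $F$, for every sequence of real symmetric matrices that satisfy Assumptions~\ref{ass:B} and~\ref{ass:C} and whose standardised entries $w_{ij}/\sqrt{s_{ij}}$ have laws in $\mathcal M$.
\item[(ii)] Suppose that $\mathcal M=\{\mu\}$ and $0<\limsup\varphi<\infty$. Let $N$ be even and
\begin{equation}\label{model}
H=\diag(1,\dots,1,-1,\dots,-1)+W,\qquad s_{ij}=1/N,
\end{equation}
with equally many signs and with $\chi_{ij}$, $i\le j$, i.i.d.\ with law $\mu$. Then $\bu_N=\bu=0$, and for $k=1$ and some $F$ the left side of~\eqref{univ} does not tend to zero.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) If all moments are bounded, one can take $\omega(s)=C/s$. The shift is then $O(N^{-1}\log N)$ by~\eqref{shiftsize} below, and Theorem~\ref{thm:main} reduces to the spatial universality theorems of~\cite{EKS,CEKS}, including their power rate.

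(ii) For a fixed entry distribution, a finite fourth moment suffices, with no shift. No lower moment does: a law with atoms of mass $c2^{-4n}$ at $\pm2^n$, and otherwise bounded, falls under Theorem~\ref{thm:nec}(ii).

(iii) A density bounded by $C|x|^{-a-1}$ with $a>7/2$ also suffices, with no shift, although the fourth moment may be infinite. A density comparable to $|x|^{-9/2}$ at infinity falls under Theorem~\ref{thm:nec}(ii).
\end{remark}

\section{Interpolation}\label{sec:interp}

Throughout we use
\[
\sigma=N^{-1/4},\qquad\eta=N^{-3/4},\qquad\eps=10^{-3},\qquad R=N^{1/20},
\]
and a sufficiently small absolute constant $\kappa>0$. The exponents $C$ in $M^C$ and $N^{C\kappa}$ below are absolute.

\subsection{Preliminaries}
We rely on the following results.

\smallskip
\noindent(I) \emph{Light tailed universality}~\cite{EKS,CEKS}. If Assumptions~\ref{ass:B} and~\ref{ass:C} hold and $\E|\chi_{ij}|^p\le C_p$ for all $p$, then~\eqref{univ} holds with $\bu$ in place of $\bu_N$ and with right side $C_{k,\Omega}\|F\|_{C^1}N^{-c(k)}$.

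\smallskip
\noindent(II) \emph{Local law}~\cite[Theorem 2.5, Corollary 2.8]{EKS}. Assume the same moment bounds and Assumption~\ref{ass:B}, and let $m$ be bounded in a vertical strip around $\Re z$. Suppose that $|z|\lesssim1$, and either $\Re z=\bu$ and $\Im z\ge N^\xi\eta$, or $\dist(z,\supp\rho)\ge c$. Then
\[
\|(H-z)^{-1}-\diag m(z)\|_{\max}\prec\Big(\frac{\av{\Im m(z)}}{N\Im z}\Big)^{1/2},\qquad\av{(H-z)^{-1}}-\av{m(z)}\prec\frac1{N\dist(z,\supp\rho)} .
\]
With very high probability there is no eigenvalue in a fixed neighbourhood of a real point of such a strip at distance at least $c$ from $\supp\rho$.

\smallskip
\noindent(III) \emph{Large deviations}~\cite[Lemma 3.8]{EKYY1},~\cite[Appendix B]{EKYY2}. Let $\bw=(w_k)$ have independent centred entries with $\E|w_k|^p\le C_pN^{-1-\eps(p-2)}$ for $p\ge2$. For a vector $b$ and a matrix $B$ independent of $\bw$,
\[
\bw^*b\prec N^{-\eps}\|b\|_\infty+N^{-1/2}\|b\|,\qquad \bw^*B\bw-\sum_kB_{kk}\E|w_k|^2\prec N^{-\eps}\|B\|_{\max}+N^{-1}\|B\|_\hs .
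\]
Also, for independent centred $\chi_k$ and deterministic $B$, we have $\|\sum_{k\ne l}\bar\chi_kB_{kl}\chi_l\|_{L^p}\le C_p\max_k\|\chi_k\|_{L^p}^2\|B\|_\hs$ for $p\ge2$.

\smallskip
The shape of $\rho$ at a physical cusp gives $\av{\Im m(\bu+\ii y\eta)}\sim\sigma y^{1/3}$ for $1\le y\le R$. The Dyson equation gives $|m_k(z_0)|\sim1$ and $\Im m_k(z_0)=|m_k(z_0)|^2(\eta+(S\Im m(z_0))_k)\sim\sigma$. Its real and imaginary parts therefore yield
\begin{equation}\label{rf}
|r_k|\sim f_k\sim1,\qquad 1/r+\bu-a+Sr=O(\sigma^2),\qquad r^2Sf=f+O(\sigma^2).
\end{equation}

\begin{lemma}\label{lem:stab}
For every vector $x$ we have $\|x-\av xf\|_1\lesssim\|(1-r^2S)x\|_1+\sigma^2\|x\|_1$.
\end{lemma}
\begin{proof}
The matrix $\Pi_{ik}=s_{ik}f_k/(Sf)_i$ is stochastic with entries of order $1/N$. For $x'=x/f$, the norm $\|x'-\Pi x'\|_1$ is bounded by the right side, by~\eqref{rf}. Since $\Pi$ contracts oscillations, $\operatorname{osc}(\Pi x')\le(1-c)\operatorname{osc}(\Pi x')+C\|x'-\Pi x'\|_1$. Hence $x'$ is within the claimed distance of a constant. As $\av f=1$, this constant can be taken to be $\av x$.
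\end{proof}

\subsection{Three ensembles}
Choose $c_0>0$ with $2c_0\le|r_ir_j|^{-1/2}\le1/(2c_0)$. In place of Assumption~\ref{ass:A} we shall only use that, for some $\omega_N\lesssim1$,
\begin{equation}\label{tails}
\begin{gathered}
\P(s<|\chi_{ij}|\le s+\sqrt s)\lesssim s^{-4}\quad(1\le s\le\sqrt N),\qquad\E\big[|\chi_{ij}|^2;|\chi_{ij}|>\sqrt N\big]\lesssim N^{-3/4+\eps},\\
\P\big(\big||w_{ij}|-\varrho\big|\le\sigma\big)\le\omega_NN^{-2}\quad(c_0\le\varrho\le1/c_0).
\end{gathered}
\end{equation}
Assumption~\ref{ass:A} implies~\eqref{tails} with $\omega_N=C\omega(c\sqrt N)$. Put $\fs=(\bu-\bu_N)/\eta$. Splitting $c_0\le|w|\le1/c_0$ into windows of length $\sigma$ shows that $|\fs|\lesssim N^\eps$ under~\eqref{tails}, even with absolute values inside the sum and the expectation in~\eqref{bN}.

Let $\mu_{ij}$ be the law of $w_{ij}$. We construct a truncated law $\mu'_{ij}$ as follows. Put $\ell=N^{1/2-\eps}$, and let $\Xi$ be the union of $\{|\chi_{ij}|>\ell\}$ and an independent event of probability $\ell^{-7/2}$. Then $\P(\Xi)\sim\ell^{-7/2}$ and $\E[|\chi_{ij}|^2\,|\,\Xi]\lesssim\ell^2$. On $\Xi$, replace $\chi_{ij}$ by a variable of size $O(\ell)$ with the same conditional mean and covariance. The resulting entry $w'\sim\mu'_{ij}$ has the same mean and covariance as $w_{ij}$, and
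\begin{equation}\label{trunc}
|w'|\lesssim N^{-\eps},\quad\E|w'|^3\lesssim N^{-3/2},\quad\E|w'|^4\lesssim N^{-7/4-\eps/2},\quad\P(w'\ne w_{ij})\lesssim N^{-7/4+4\eps}.
\end{equation}
Let $H'$ have entries with laws $\mu'_{ij}$ and expectation $A$. By Lemma~\ref{lem:match} there is a matrix
\[
\widetilde H=\widehat H+\sqrt t\,V,\qquad t\sim1,
\]
whose entries match those of $H'$ to third order. Here $V$ is a GOE or GUE matrix, and $\widehat H$ is an independent flat Wigner-type matrix with all moments bounded. Results (I) and (II) apply to $\widetilde H$, which has the same $A$ and $S$ as $H$.

For $\theta\in[0,1]$ we define
\[
H_\theta=A+W_\theta+\theta\fs\eta,
\]
where $W_\theta$ has independent entries with laws $(1-\theta)\mu'_{ij}+\theta\mu_{ij}$. In law, $H_0=H'$ and $H_1=H+\bu-\bu_N$.

\subsection{Observables}
For any of these matrices, write $G(\zeta)$ for the resolvent at $z=\bu+\eta\zeta$. Resolvents of minors are padded with zeros. For a real diagonal $X$ with $\|X\|\lesssim1$ put
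\[
T_X(\zeta)=\eta\Tr X\big(G(\zeta)-\diag r\big).
\]
Let $u=T_I$. In terms of the rescaled eigenvalues $x_j=(\lambda_j-\bu)/\eta$ we have $u(\zeta)=\sum_j(x_j-\zeta)^{-1}-\av r/\sigma$. Further let
\[
X_a=\diag(Ns_{ak})_k,\qquad U_a=T_{X_a}(\ii),\qquad Y=N^{2\kappa}\Big(\frac{\sigma\Im u(\ii R)}{\av{\Im m(\bu+\ii R\eta)}}-1\Big),
\]
and define the control parameter
\[
\Lambda=\big(2^8+|u(\ii)|^8+\av{|U|^8}+Y^8\big)^{1/8}.
\]
Note that $\Lambda\lesssim N$ always, and that $\Lambda\lesssim N^\kappa$ implies $\Im u(\ii R)\sim R^{1/3}$.

For $1\le M\le N^\kappa$ let $\mathcal D_M=\{|\zeta|\le M,\ \Im\zeta\ge1/M\}$. We use the following elementary facts, for $\zeta\in\mathcal D_M$, $y\ge1$ and any vector $b$:
\begin{equation}\label{ward}
\eta\|G(\ii)b\|^2=\Im b^*G(\ii)b,\qquad\|G(\zeta)b\|=\|G(\bar\zeta)b\|\lesssim M^2\|G(\ii)b\|,\qquad\|G(\ii y)b\|\le\|G(\ii)b\| .
\end{equation}
By the resolvent identity, $T_X(\zeta)-T_X(\ii)=O(M^C\Im u(\ii))$ and $T_X(\ii y)-T_X(\ii)=O(y\Im u(\ii))$. Changing or removing boundedly many rows and columns changes $T_X(\zeta)$ by $O(1/\Im\zeta)$, and hence $\Lambda$ by $O(1)$. We call this the \emph{rank bound}.

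A \emph{test function} is a smooth real function $\Psi$ of $u(\ii)$, $U$, $Y$ and finitely many $u(\zeta_l)$, $\zeta_l\in\mathcal D_M$, which together with its derivatives is bounded by a power of $N$. We norm the vector of these observables by the maximum norm. Let $\loc\Psi$ be the supremum of the norms of the derivatives of $\Psi$ of orders one to four, over a box around the current observables. The box has radius $CM$ in the coordinates $u(\zeta_l)$ and $C$ in the others. By the rank bound, passing to a minor only enlarges $C$. All derivatives of $\Lambda$ are bounded.

\begin{proposition}\label{prop:light}
For every $q$ we have $\E\Lambda(\widetilde H)^q\le C_q$. Moreover, there is a deterministic $\fc\sim1$ such that, for each fixed $y\ge1$, the matrix $\widetilde H$ satisfies $\E|u(\ii y)-\ii\fc y^{1/3}|^2\le Cy^{1/3}+o(1)$.
\end{proposition}

\begin{proposition}\label{prop:comp}
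Assume~\eqref{tails}. Then $\E\Lambda(H_\theta)^q\le C_q$ for all $q$ and $\theta$. If $\Psi$ is a product of $k$ factors of the form $\Re u(\zeta_l)$ or $\Im u(\zeta_l)$ with $\zeta_l\in\mathcal D_M$, then
\[
|\E\Psi(H_\theta)-\E\Psi(\widetilde H)|\le C_kM^{C_k}\big(\theta\omega_N+N^{-\eps/3}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (I) it suffices to compare $\E\sum F(x_{j_1},\dots,x_{j_k})$ for $H_1$ and $\widetilde H$. By inclusion--exclusion and the moment bounds we may sum over all indices instead of distinct ones. Let $F_y$ be the convolution of $F$ with the Poisson kernel of width $y\le1$ in each variable. Then $|F-F_y|\lesssim y^{1/2}\|F\|_{C^1}\prod_l(1+x_l^2)^{-1}$, so replacing $F$ by $F_y$ costs $y^{1/2}\|F\|_{C^1}\E(\Im u(\ii))^k$. On the other hand,
\[
\sum F_y(x_{j_1},\dots,x_{j_k})=\pi^{-k}\int F(x)\prod_{l=1}^k\Im u(x_l+\ii y)\,\dd x .
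\]
Proposition~\ref{prop:comp} with $M=C/y$ bounds the total error by $C\|F\|_{C^1}(y^{1/2}+y^{-C_k}(\omega_N+N^{-\eps/3}))$. Taking for $y$ a small power of $\omega_N+N^{-1}$ proves~\eqref{univ}.

Summing over windows in~\eqref{bN} gives
\begin{equation}\label{shiftsize}
|\fs|\lesssim\omega(c\sqrt N)\log N+\sigma+\sigma\int_1^{\sqrt N}\omega(s)s^{-1/2}\,\dd s .
\end{equation}
The first term accounts for $|w|\ge c_0$, and the others for $|w|<c_0$. The logarithm arises only from $c_0\le|w|\le1/c_0$, whose contribution is also $O(\sum_{i,j}\P(|w_{ij}|\ge c_0))$. This proves the claims on $\bu_N$.
\end{proof}

\section{The cubic loop equation}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Apply (II) at $\zeta=\ii N^\xi$ with $\xi$ arbitrarily small, and move to $\zeta=\ii$ and $\zeta=\ii R$ using~\eqref{ward}. Apply the averaged bound of (II) at $\zeta=\ii R$. For $\widetilde H$ this gives
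\begin{equation}\label{apriori}
\|G(\ii)-\diag r\|_{\max}\prec\sigma,\qquad\|G(\ii R)-\diag r\|_{\max}\prec R\sigma,\qquad Y\prec N^{2\kappa}R^{-4/3}.
\end{equation}
In particular $u(\ii)\prec1$.

\smallskip\noindent\emph{Step 1: A gap in the spectrum of $\widehat H$.}
The variance matrix $\widehat S$ of $\widehat H$ satisfies $\widehat Sx=Sx-t\av x+O(\|x\|_\infty/N)$. Put $\xi_*=\bu+t\av r$ and consider the map $x\mapsto-1/(\xi-a+\widehat Sx)$. By~\eqref{rf}, at $\xi=\xi_*$ the vector $r$ is a fixed point up to $O(\sigma^2)$, and $r^2\widehat Sf\le(1-c)f$. For $|\xi-\xi_*|\le c$ the map is therefore a contraction of a small ball around $r$ in the norm $\|x/f\|_\infty$.

Its fixed point $\widehat m(\xi)$ is bounded, analytic, and real for real $\xi$. For $\Im\xi>0$ the iteration started at $r$ stays in the upper half plane, so $\widehat m$ is the solution of the Dyson equation of $\widehat H$. Hence the self-consistent density of $\widehat H$ vanishes near $\xi_*$. By (II) and Cauchy's formula, with very high probability $B=(\widehat H-\xi_*)^{-1}$ is bounded and $\av{B^{k+1}}$ equals the $k$-th Taylor coefficient of $\av{\widehat m}$ at $\xi_*$ up to $O(N^{-9/10})$, for $k\le3$. We restrict to this event.

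Let $\Theta(\xi)=\xi-t\av{\widehat m(\xi)}$. For $z=\bu+\ii y\eta$ with $y$ fixed, $m(z)$ is a fixed point up to $O(1/N)$ at $\xi=z+t\av{m(z)}$. Thus $\Theta(\xi)=z+O(1/N)=\bu+O(\sigma^3)$. Take $y=1$, the complex conjugate point, and one large constant $y$. These give three points $\xi$ at distance $O(\sigma)$ from $\xi_*$ and at mutual distances of order $\sigma$. By Lagrange interpolation, the Taylor coefficients of $\Theta-\bu$ of orders $0,1,2$ are $O(\sigma^3)$, $O(\sigma^2)$, $O(\sigma)$.

Now put $\hat u(\zeta)=tu(\zeta)+\sigma^2\zeta$, so that $\xi_*+\sigma\hat u=z+t\av G$. The previous paragraph shows that
\begin{equation}\label{cubic}
t\av G-t\sum_{k=0}^3\av{B^{k+1}}(\sigma\hat u)^k=\eta\big(b_0+b_1\hat u+b_2\hat u^2-b_3\hat u^3-\zeta\big),
\end{equation}
with $b_0,b_1,b_2=O(1)$. Here $b_2=-t\av{B^3}/\sigma$, and $b_3=t\av{B^4}\sim1$ is deterministic up to $o(1)$.

\smallskip\noindent\emph{Step 2: Integration by parts.}
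Let $n_k(\zeta)=\av{B^kG(\zeta)}$. Then $n_{k-1}=\av{B^k}+(z-\xi_*)n_k-\sqrt t\av{B^kVG}$. Let $\Phi$ be a polynomial in values $\hat u(\zeta')$. Gaussian integration by parts, conditionally on $\widehat H$, gives
\begin{equation}\label{loop}
\E\,\Phi n_{k-1}(\zeta)=\av{B^k}\E\Phi+\sigma\E\Big[\Phi\,\hat u(\zeta)n_k(\zeta)+\Big(\frac2\beta-1\Big)t\,\Phi n_k'(\zeta)+\frac{2t^2}\beta\sum_{\zeta'}\frac{\partial\Phi}{\partial\hat u(\zeta')}\,n_k[\zeta',\zeta',\zeta]\Big],
\end{equation}
where $n_k[\zeta',\zeta',\zeta]=\eta^2\av{B^kG(\zeta')^2G(\zeta)}$ is the second divided difference.

Fix $y\ge1$. Consider functionals $\cL[n]$ that are finite linear combinations of derivatives of $n$ at $\pm\ii y$, with coefficients polynomial in the derivatives of $\hat u$ at $\pm\ii y$. Equation~\eqref{loop}, differentiated in $\zeta$ and $\zeta'$, takes the form
\[
\E\cL[n_{k-1}]=\av{B^k}\E\cL[1]+\sigma\E(\mathcal A\cL)[n_k],\qquad(\mathcal A\cL)[n]=\cL[\hat un]+(\mathcal B\cL)[n].
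\]
The operator $\mathcal B$ collects the last two terms of~\eqref{loop}. It preserves our class of functionals, because divided differences with nodes $\pm\ii y$ are combinations of derivatives at these nodes. It does not raise the degree of the coefficients, and $(\mathcal B\cL)[1]=0$.

Rescale by $v(\zeta)=y^{-1/3}\hat u(y\zeta)$ and write $v=v(\ii)$. Multiplication by $\hat u$ then carries a factor $y^{1/3}$, and $\mathcal B$ a factor at most $y^{-1}$. Since $v(\cdot)$ maps the upper half plane to itself, its derivatives at $\pm\ii$ are $O(|v|)$. Take $\cL[n]=\Phi\,n(\ii y)$, where $\Phi$ is a polynomial of degree $p$ in $v,\bar v$. Then $(\mathcal A\cL)[1]=\Phi\hat u$, and
\[
(\mathcal A^k\cL)[1]=\Phi\hat u^k+O\big(y^{(k-4)/3}(1+|v|)^{p+k-1}\big),\qquad k=2,3 .
\]
Iterate the identity five times, starting from $n_0=\av G$. The terms $\sigma^4\av{B^5}(\mathcal A^4\cL)[1]$ and $\sigma^5(\mathcal A^5\cL)[n_5]$ are $\prec\sigma^4$, because $\hat u\prec1$ and the derivatives of $n_5$ are $O(\av{|G(\ii)|^2}^{1/2})\prec\sigma^{-1}$. Now use~\eqref{cubic} and $\av{B^3}=O(\sigma)$, and divide by $\eta y$. We obtain
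\begin{equation}\label{cubicloop}
\big|\E\,\Phi\,(\ii+b_3v^3)\big|\lesssim y^{-1/3}\E(1+|v|)^{p+2}+o(1),
\end{equation}
with a constant that depends on $\Phi$ but not on $y$.

\smallskip\noindent\emph{Step 3: Moments.}
The choice $\Phi=\bar v^3|v|^{2q-6}$ in~\eqref{cubicloop} gives $\E|v|^{2q}\le C_q\E(1+|v|)^{2q-1}$. So all moments of $v$ are bounded. For $y=1$ this bounds the moments of $u(\ii)$. Choosing for $\Phi$ the conjugate of $\ii+b_3v^3$ gives $\E|\ii+b_3v^3|^2\lesssim y^{-1/3}+o(1)$. The only root of $\ii+b_3v^3$ in the closed upper half plane is $\ii b_3^{-1/3}$, so $|v-\ii b_3^{-1/3}|\lesssim|\ii+b_3v^3|$. This proves the second claim.

It remains to bound $U$. Let $x=\diag G(\ii)-r$. The Schur complement formula, \eqref{rf} and~\eqref{apriori} give
\[
x_k=r_k^2\big((Sx)_k+\vartheta_k\big)+O_\prec(\sigma^2).
\]
Here $\vartheta_k$ consists of the centred quadratic form of row $k$, the term $-w_{kk}$, and an $O(\sigma)$ term from the rank bound. By (III), the Marcinkiewicz--Zygmund inequality and $\|G(\ii)\|_\hs^2=\eta^{-2}\Im u(\ii)$, we have $\|\vartheta_k\|_{L^q}\le C_q\sigma$. Lemma~\ref{lem:stab} now yields
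\[
\|U\|_\infty\lesssim\sigma^{-1}\|x\|_1\lesssim|u(\ii)|+\sigma^{-1}\|\vartheta\|_1+O_\prec(\sigma).\qedhere
\]
\end{proof}

\section{Phase 1: Small entries}\label{sec:small}

In this section we prove Proposition~\ref{prop:comp} for $\theta=0$. Let $K_\tau$, $\tau\in[0,1]$, have independent entries, each distributed as in $H'$ with probability $\tau$ and as in $\widetilde H$ otherwise. Put
\[
\Gamma=\max_{\zeta\in\{\ii,\ii R\}}\|G(\zeta)-\diag r\|_{\max},\qquad\cG=\{\Gamma\le N^{-\eps/3}\}.
\]

\begin{lemma}\label{lem:gap}
With very high probability, $\Lambda(K_\tau)\le3N^\kappa$ and $\Gamma(K_\tau)\le N^{-\eps/4}$ imply $\Gamma(K_\tau)\le N^{-\eps/2}$.
\end{lemma}
\begin{proof}
Let $\zeta\in\{\ii,\ii R\}$. Let $\bG$ be the resolvent of the minor without row $k$, and $\bw$ the $k$-th column without its diagonal entry. On the stated event the entries $\bG_{lp}=G_{lp}-G_{lk}G_{kp}/G_{kk}$ are bounded, so $N^{-1}\sum_p|\bG_{pl}|^2\lesssim\sigma$ by the Ward identity. We have
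\[
G_{kl}=-G_{kk}(\bw^*\bG)_l\quad(l\ne k),\qquad1/G_{kk}=a_k+w_{kk}-z-\bw^*\bG\bw .
\]
By (III), \eqref{rf} and the rank bound, $G_{kl}\prec N^{-\eps}$ and $1/G_{kk}=1/r_k-\sigma T_{X_k}(\zeta)+O_\prec(N^{-\eps})$. Finally, $\sigma|T_{X_k}(\zeta)|\lesssim\sigma(N^{1/8}+R)\Lambda\ll N^{-\eps}$.
\end{proof}

\begin{lemma}\label{lem:small}
If the test function $\Psi$ vanishes for $\Lambda\ge2N^\kappa$, then
\[
\big|\partial_\tau\E[\Psi\one_\cG](K_\tau)\big|\lesssim M^CN^{-\eps/2}\,\E\big[\loc\Psi\Lambda\big]+N^{-\infty}.
\]
\end{lemma}
\begin{proof}
Let $K^w$ be $K_\tau$ with its random $(i,j)$ entry set to $w$. The derivative is the sum over $i\le j$ of the integral of $\E[\Psi\one_\cG](K^w)$ against the difference of the two entry laws. Up to an error $N^{-\infty}$, both $w$ and the actual entry are $O(N^{-\eps})$, and the implication of Lemma~\ref{lem:gap} holds.

If $\Lambda(K_\tau)>3N^\kappa$, then $\Psi(K^w)=0$ for all $w$. Otherwise we use that, as long as $\Gamma\lesssim1$, a change of the entry by $O(N^{-\eps})$ changes $\Gamma$ by $O(N^{-\eps})$. So either $K^w\notin\cG$ for all small $w$, or $K^w\in\cG$ for all small $w$.

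In the latter case the entries of $G(\zeta)$ are bounded for $\zeta\in\mathcal D_M\cup\{\ii R\}$, by~\eqref{ward} and the resolvent identity. Also $\iota=\Im G_{ii}(\ii)+\Im G_{jj}(\ii)\lesssim1$, and $\iota$ stays comparable to its value for $K_\tau$. Each $w$-derivative of $T_X(\zeta)$ is a sum of terms $\eta(GXG)_{ab}$, $a,b\in\{i,j\}$, times entries of $G$. By~\eqref{ward} it is $O(M^C\iota)$. Hence the fourth derivatives of $\Psi(K^w)$ are $O(M^C\loc\Psi\iota)$.

The Taylor terms up to third order cancel by moment matching. The fourth moments are $O(N^{-7/4-\eps/2})$ by~\eqref{trunc}, and $\sum_{i,j}\iota=2N^{7/4}\Im u(\ii)$. The claim follows.
\end{proof}

Fix a smooth non-decreasing function $\psi$ with bounded derivatives such that $\psi(x)=x$ for $x\le N^\kappa$ and $\psi$ is constant for $x\ge2N^\kappa$. Then $\loc{\psi(\Lambda)^q}$ vanishes for $\Lambda\ge3N^\kappa$, and
\begin{equation}\label{psi}
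\loc{\psi(\Lambda)^q}\le Cq\,\psi(\Lambda)^{q-1}+C_q
\end{equation}
with $C$ independent of $q\ge1$. Apply Lemma~\ref{lem:small} with $M=1$ to $\psi(\Lambda)^q-\psi(\infty)^q$. It shows that
\[
j(\tau)=\E\big[\psi(\Lambda)^q\one_\cG+\psi(\infty)^q\one_{\cG^c}\big]
\]
satisfies $j'\le C_qj$. By Proposition~\ref{prop:light} and~\eqref{apriori}, $j(0)\le C_q$, and so $j(\tau)\le C_q$.

Since $q$ is arbitrary, $\cG\cap\{\Lambda\le N^\kappa\}$ has very high probability for every $\tau$, and all moments of $\Lambda$ are bounded. We may therefore multiply the product $\Psi$ in Proposition~\ref{prop:comp} by $\one_\cG$ and by a smooth cutoff in $\Lambda/N^\kappa$. The resulting test function has $\loc\Psi\lesssim(M^C\Lambda)^k$, and Lemma~\ref{lem:small} gives the case $\theta=0$.

\section{Phase 2: Large entries}\label{sec:large}

We now consider $H_\theta$. The signed measure $\nu_{ij}=\mu_{ij}-\mu'_{ij}$ has zero total mass and zero second moment. Its total variation is $O(N^{-7/4+4\eps})$.

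\begin{lemma}\label{lem:diag}
With very high probability, $\Lambda(H_\theta)\lesssim N^\kappa$ implies
\[
\max_k|G_{kk}(\ii)|\lesssim N^{1/4+1/30},\qquad\sum_k|G_{kk}(\ii)|^2\lesssim N^{1+1/30}\Lambda .
\]
The same holds for minors with one or two rows and columns removed.
\end{lemma}
\begin{proof}
Let $\bG$ and $\bw$ be as in Lemma~\ref{lem:gap}. We have $\Im u(\ii R)\sim R^{1/3}$, also for the minor. Hence
\[
\|\bG(\ii R)\|_\hs^2\sim\eta^{-2}R^{-2/3}\gtrsim R^{4/3}\|\bG(\ii R)\|^2 .
\]
By Lemma~\ref{lem:ball}, $\|\bG(\ii R)\bw\|^2\gtrsim N^{1/2}R^{-2/3}$ with very high probability. Therefore
\[
\Im G_{kk}(\ii)=\eta|G_{kk}(\ii)|^2\big(1+\|\bG(\ii)\bw\|^2\big)\gtrsim N^{-1/4-1/30}|G_{kk}(\ii)|^2 .
\]
This gives the first bound directly, and the second after summing over $k$.
\end{proof}

\subsection{Inserting one or two rows}
Let $I=\{i\}$ or $I=\{i,j\}$. Let $\bH$ be the minor without $I$, let $\bG$ be its resolvent, and let $\bw$ consist of the columns in $I$ with the rows in $I$ removed. Let $Z(\zeta)$ be the $N\times|I|$ matrix with the blocks $-\bG(\zeta)\bw$ and the identity. Define
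\[
Q(\zeta)=\bw^*\bG\bw+\diag\big(z-(H_\theta)_{aa}+1/r_a\big)_{a\in I},\qquad P_X(\zeta)=\eta Z(\bar\zeta)^*XZ(\zeta).
\]
Put $D=1/r_i$ if $|I|=1$. If $|I|=2$ and the $(i,j)$ entry is $w$, put
\[
D=\begin{pmatrix}1/r_i&w\\\bar w&1/r_j\end{pmatrix},\qquad\text{so that}\quad(D^{-1})_{aa}=\frac{r_a}{\delta_{ij}(w)} .
\]
Block inversion gives $G=\bG+Z(\zeta)(D-Q)^{-1}Z(\bar\zeta)^*$. The observable $T_X$ of the full matrix thus exceeds that of the minor by
\[
J=\Tr(D-Q)^{-1}P_X .
\]
We denote the corresponding change of $Y$ by $J_Y$, and introduce
\[
d=\frac1{\sigma\|D^{-1}\|},\qquad\cE=1+\frac{\|Q(\ii)\|}\sigma .
\]
If $|I|=1$, then $d\sim1/\sigma$. If $|I|=2$, then $d\sim|\delta_{ij}(w)|/(\sigma(1+|w|))$ measures the distance from resonance.

We have $Q(\zeta)-Q(\zeta')=(\zeta-\zeta')\eta Z(\bar\zeta')^*Z(\zeta)$. In particular $\eta\|Z(\ii)\|^2\le\sigma\cE$. By~\eqref{ward}, for $\zeta\in\mathcal D_M$ and $y\ge1$,
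\begin{equation}\label{QP}
\|Q(\zeta)\|+\eta\|Z(\zeta)\|\|Z(\bar\zeta)\|\lesssim M^C\sigma\cE,\qquad\|Q(\ii y)\|\lesssim y\sigma\cE,\qquad\|P_X(\ii y)\|\lesssim\sigma\cE .
\end{equation}
Expand $(D-Q)^{-1}$ in a Neumann series when $\|Q\|\le\sigma d/2$, and use the rank bound otherwise. This gives
\begin{equation}\label{jump}
|J|+\eta\|G-\bG\|\lesssim M^C\min\{1,\cE/d\},\qquad|J_Y|\lesssim N^{2\kappa}R^{-1/3}\min\{1,\cE/d\}.
\end{equation}
For $|I|=2$ let $L=\one(|\delta_{ij}(w)|>\sigma)\Tr D^{-1}P_X$ be the linear part of $J$. The same two cases give
\begin{equation}\label{nonlin}
|J-L|+|J|^2\lesssim M^Cg(d),\qquad g(d)=\min\Big\{\frac{\cE}{1+d},\frac{\cE^2}{(1+d)^2}\Big\}.
\end{equation}
By~\eqref{tails} and~\eqref{trunc}, every non-increasing function $g\ge0$ satisfies
\begin{equation}\label{weights}
N^2\int g(d)\,|\nu_{ij}|(\dd w)\lesssim\omega_N\sum_{k=0}^Ng(ck)+N^{1/4+4\eps}g(c/\sigma).
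\end{equation}
In particular, $N^2\int(1+d)^{-1}|\nu_{ij}|(\dd w)\lesssim N^{4\eps}$.

We say that the rows in $I$ are \emph{truncated} if their entries have the laws $\mu'$. By~\eqref{trunc}, the actual rows can be coupled to truncated ones, independently of $\bH$, so that they differ with probability $O(N^{-3/4+4\eps})$.

\begin{lemma}\label{lem:row}
Let the rows in $I$ be truncated. Let $\bH$ satisfy $\Lambda\lesssim N^\kappa$ and the bounds of Lemma~\ref{lem:diag}. Then
\[
\E[\cE^2\,|\,\bH]\lesssim\Lambda(\bH)^2+\sum_{a\in I}|U_a(\bH)|^2,\qquad\P(\sigma\cE>N^{-1/100}\,|\,\bH)\lesssim N^{-2/3}.
\]
\end{lemma}
\begin{proof}
By~\eqref{rf}, the conditional mean of $Q(\ii)$ is $\sigma\diag(U_a(\bH))_{a\in I}+O(\sigma^2)$, which is $O(N^{-1/8+\kappa})$. The fluctuation has three parts.

The entries $w_{aa}$ have variance $O(1/N)$. The sums $\sum_k(|w_{ka}|^2-s_{ka})\bG_{kk}$ have variance $O(N^{-7/4}\sum_k|\bG_{kk}|^2)=O(N^{-3/4+1/30}\Lambda)$. The remaining quadratic and bilinear forms have $L^3$ norm $O(N^{-1}\|\bG\|_\hs)=O(\sigma\Lambda^{1/2})$, by (III) and~\eqref{trunc}. The first claim follows by adding these bounds, and the second by Markov's inequality.
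\end{proof}

By the rank bound, the average over $I$ of the right side of the first estimate is $O(\Lambda(H_\theta)^2)$. We use this whenever we sum over $I$.

\subsection{The derivative along the interpolation}

\begin{proposition}\label{prop:gen}
If the test function $\Psi$ is constant for $\Lambda\ge2N^\kappa$, then
\[
|\partial_\theta\E\Psi(H_\theta)|\lesssim M^C\,\E\big[\loc\Psi\big(\omega_N\Lambda\log\Lambda+N^{-\eps/3}\big)\big]+N^{-\infty}.
\]
\end{proposition}

\begin{proof}
Only configurations with $\Lambda\le3N^\kappa$ contribute, so Lemmas~\ref{lem:diag} and~\ref{lem:row} apply. Put $\cN=N^{C\kappa}\E\loc\Psi+N^{-\infty}$. To each observable $T_X(\zeta)$ attach the vector $h$ with $h_k=\eta(GXG)_{kk}$. By~\eqref{ward}, $|h_k|\lesssim M^C\Im G_{kk}(\ii)$, and so $\|h\|_1\lesssim M^C\sigma\Lambda$. Define the real vector
\[
\bar h_k=\E\big[\nabla\Psi\cdot h_k\big](H_\theta),
\]
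where the gradient is taken in all observables except $Y$. Then $\|\bar h\|_1\lesssim\sigma\cN$.

Let $H^w$ be $H_\theta$ with its $(i,j)$ entry set to $w$, and let $\bH$ be the minor without $\{i,j\}$. Since $\nu_{ij}$ has zero total mass,
\begin{equation}\label{deriv}
\partial_\theta\E\Psi(H_\theta)=\sum_{i<j}\int\E\big[\Psi(H^w)-\Psi(\bH)\big]\nu_{ij}(\dd w)-\frac\fs\sigma\av{\bar h}+O(N^{-1/100}\cN).
\end{equation}
The second term comes from the shift $\theta\fs\eta$. The error contains the diagonal entries, whose measures have total variation $O(N^{-3/4+4\eps})$ altogether. It also contains the effect of the shift on $Y$, which is $O(|\fs|N^{2\kappa}R^{-1/3}\Lambda)$. Within the same error we may take the other entries of rows $i,j$ to be truncated, since $N^{1/4+4\eps}N^{-3/4+4\eps}\ll N^{-1/100}$.

\smallskip\noindent\emph{Step 1: The nonlinear part.}
By Taylor's formula, \eqref{jump} and~\eqref{nonlin},
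\[
\Psi(H^w)-\Psi(\bH)-\nabla\Psi(\bH)\cdot L=O\big(\loc\Psi(M^Cg(d)+|J_Y|)\big).
\]
By~\eqref{weights},
\[
N^2\int g(d)\,|\nu_{ij}|\lesssim\omega_N\cE\log(2\cE)+N^{-1/4+4\eps}\cE^2,\qquad N^2\int|J_Y|\,|\nu_{ij}|\lesssim N^{-1/100}\cE .
\]
Now use $\cE\log(2\cE)\le\cE\log(2\Lambda)+\cE^2/\Lambda$ and Lemma~\ref{lem:row}, and average over $i,j$. The total contribution is bounded by the right side of the proposition.

\smallskip\noindent\emph{Step 2: The linear part.}
The conditional mean of $P_X$ is diagonal, with entries $(Sh(\bH))_a+O(\eta)$. We replace $\bH$ by $H_\theta$ in $\nabla\Psi(\bH)\cdot(Sh(\bH))_a$. If rows $i,j$ of $H_\theta$, including the $(i,j)$ entry, agree with their truncated versions, then $d\gtrsim1/\sigma$. By~\eqref{jump}, the observables then change by $O(M^C\sigma\cE)$, and $(Sh)_a=\sigma\eta^2\Tr X_aGXG$ changes by $O(M^C\sigma^2\cE)$. The complementary event has probability $O(N^{-3/4+4\eps})\ll\sigma$, and on it we use $|(Sh)_a|\lesssim M^C\sigma\Lambda$. Hence the replacement costs $O(\sigma^2\cN)$ on average over $i,j$. By~\eqref{weights},
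\begin{equation}\label{linear}
\sum_{i<j}\int\E\big[\nabla\Psi(\bH)\cdot L\big]\nu_{ij}(\dd w)=\sum_a\tau_a(S\bar h)_a+O(N^{-1/4+4\eps}\cN),
\end{equation}
where
\[
\tau_a=\sum_{j\ne a}\int\one(|\delta_{aj}|>\sigma)\frac{r_a}{\delta_{aj}}\,\dd\nu_{aj},\qquad\sum_a|\tau_a|\lesssim\sigma^{-1}N^{4\eps}.
\]

\smallskip\noindent\emph{Step 3: The direction of $\bar h$.}
Take $I=\{k\}$. Then $h_k=G_{kk}^2P_X$. Consider the event that row $k$ agrees with its truncated version and $\sigma\cE\le N^{-1/100}$. On it, $G_{kk}^2=r_k^2+O(M^C\sigma\cE)$, so by~\eqref{QP} and~\eqref{jump}
\[
\nabla\Psi(H_\theta)\cdot h_k=r_k^2\,\nabla\Psi(\bH)\cdot P_X+O\big(M^C\loc\Psi\sigma^2\cE^2\big).
\]
The complement has conditional probability $O(N^{-2/3})$. There we bound $|h_k|\lesssim M^CN^{1/4+1/30}$ by Lemma~\ref{lem:diag}, and the truncated $P_X$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:row}. Both contributions are $O(N^{-3/8}\cN)$.

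Taking the conditional mean of $P_X$ and returning to $H_\theta$ as in Step 2, we find $\|\bar h-r^2S\bar h\|_1\lesssim N^{-3/8}\cN$. Lemma~\ref{lem:stab} now gives
\[
(S\bar h)_a=\av{\bar h}(Sf)_a+O(N^{-3/8}\cN).
\]
Thus~\eqref{linear} equals $\av{\bar h}\sum_a\tau_a(Sf)_a+O(N^{-1/10}\cN)$.

\smallskip\noindent\emph{Step 4: Cancellation with the shift.}
Write $1/\delta_{aj}=1+|w|^2r_ar_j+|w|^4r_a^2r_j^2/\delta_{aj}$. The first two terms integrate to zero against $\nu_{aj}$, and the excluded set $\{|\delta_{aj}|\le\sigma\}$ has mass $O(N^{-2})$. In the third term, $\mu'_{aj}$ contributes $O(N^{-7/4-\eps/2})$. Since $(Sf)_a=f_a/r_a^2+O(\sigma^2)$, comparison with~\eqref{bN} gives
\[
\sigma\sum_a\tau_a(Sf)_a=\fs+O(N^{-\eps/2}).
\]
So the linear part cancels the second term of~\eqref{deriv} up to $O(N^{-\eps/2}\cN)$. As $\kappa$ is small, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
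By Proposition~\ref{prop:gen} with $M=1$ and by~\eqref{psi},
\[
\partial_\theta\E\psi(\Lambda)^q\le C_*q\,\E\big[\psi(\Lambda)^q\log\psi(\Lambda)\big]+C_q ,
\]
with $C_*$ independent of $q\ge1$. Let the exponent depend on $\theta$ as $q(\theta)=q_0e^{-C_*\theta}$, with $q_0\ge e^{C_*}$. Its derivative cancels the logarithmic term, so $\E\psi(\Lambda(H_\theta))^{q(\theta)}\le C_{q_0}$ by Section~\ref{sec:small}.

Since $q_0$ is arbitrary, $\Lambda\le N^\kappa$ with very high probability, and all moments of $\Lambda$ are bounded. For the second claim, multiply $\Psi$ by a smooth cutoff in $\Lambda/N^\kappa$, integrate Proposition~\ref{prop:gen} in $\theta$, and use the case $\theta=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nec}: Resonant entries}

The model~\eqref{model} has an exact cusp at $\bu=0$ with $\gamma=1$. By symmetry $r_i=\pm r_*$ with $r_*=1+O(\sigma^2)$, and $f_i=1$. Also $U_a=u(\ii)$. If the entries are identically distributed, the two signs cancel in~\eqref{bN}, so $\fs=0$.

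\begin{proposition}\label{prop:res}
Let $H$ be the real symmetric model~\eqref{model}, along a sequence of even $N$, with i.i.d.\ entries whose law may depend on $N$. Assume~\eqref{tails} and $\P(||w_{12}|-1|\le2\sigma)\gtrsim N^{-2}$. Then there is $0\le F\in C_c^1(\R)$ with
\[
\liminf_N\ \E\sum_jF(x_j)>\int F(x)\,p_{1,0}(x)\,\dd x .
\]
\end{proposition}

\begin{proof}
Fix $y\ge1$. In this proof implicit constants do not depend on $y$ or $\theta$, and $o(1)$ refers to $N\to\infty$ at fixed $y$. We consider $J$ and $P=P_X$ for $X$ the identity and $\zeta=\ii y$. For fixed $\varrho\ge1$ let
\[
L_\varrho=\one(|\delta_{ij}(w)|>\varrho\sigma)\Tr D^{-1}P .
\]
Formula~\eqref{linear} holds for this threshold as well. Its main term vanishes, because $(S\bar h)_a$ does not depend on $a$ and $\sum_a\tau_a=0$ by symmetry. Cutoffs in $\Lambda$ are harmless by Proposition~\ref{prop:comp}. So for every polynomial $\Psi$ in $\Re u(\ii y)$ and $\Im u(\ii y)$, \eqref{deriv} becomes
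\begin{equation}\label{symderiv}
\partial_\theta\E\Psi(H_\theta)=\sum_{i<j}\int\E\big[\Psi(H^w)-\Psi(\bH)-\nabla\Psi(\bH)\cdot L_\varrho\big]\nu_{ij}(\dd w)+o(1),
\end{equation}
with truncated rows $i,j$.

\smallskip\noindent\emph{Step 1: Asymptotics for large $y$.}
Take $\Psi=|u(\ii y)-\ii\fc y^{1/3}|^2$ and $\varrho=y$. By~\eqref{QP} and the rank bound, $|J|\lesssim\min\{1/y,\cE/d\}$. If $|\delta_{ij}|>y\sigma$, then also $|J-L_y|\lesssim y\cE^2/d^2$. Hence~\eqref{weights} gives
\[
N^2\int\big(|J-L_y|+|J|^2\big)|\nu_{ij}|(\dd w)\lesssim\cE^2 .
\]
Therefore $\partial_\theta\E\Psi\lesssim\E[(1+\Psi^{1/2})\Lambda^2]+o(1)\lesssim1+\E\Psi$. By Propositions~\ref{prop:light} and~\ref{prop:comp} and Gronwall's lemma,
\begin{equation}\label{largey}
\E|u(\ii y)-\ii\fc y^{1/3}|^2\lesssim y^{1/3}\qquad\text{for all }H_\theta\text{ and large }N.
\end{equation}

The conditional mean of $Q(\ii y)/\sigma$ is $u(\ii y)$ of the minor times the identity, up to $o(1)$. As in Lemma~\ref{lem:row}, and using $|\bG_{kk}(\ii y)|\lesssim y|\bG_{kk}(\ii)|$, its variance is $O(\E\Im u(\ii y)/y)+o(1)$. So~\eqref{largey} holds for $Q(\ii y)/\sigma$ too.

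Next, $P=Q'(\ii y)$, and $\|Q''(\ii y')\|\lesssim\|Q(\ii y)\|/y^2$ for $y'\ge y$. A difference quotient with step $y^{11/12}$ shows that $P/\sigma-\fc y^{-2/3}/3$ has $L^2$ norm $O(y^{-3/4})$. With $\varrho=\fc y^{1/3}$ we can thus write
\[
Q(\ii y)=\sigma\varrho(\ii+Q_1),\qquad P=\frac{\sigma\varrho}{3y}(1+P_1),
\]
where $\fe=\|Q_1\|+\|P_1\|$ satisfies $\E\fe^2\lesssim y^{-1/6}$.

\smallskip\noindent\emph{Step 2: Positivity.}
Let $y$ be large and keep this $\varrho$. Put $\hat D=D/(\sigma\varrho)$ and $\hat d=d/\varrho$. Then
\[
3y(J-L_\varrho)=\Tr(\hat D-\ii-Q_1)^{-1}(1+P_1)-\one(|\delta_{ij}|>\varrho\sigma)\Tr\hat D^{-1}(1+P_1).
\]
We have $\hat d\gtrsim1$ where the indicator is one, and $\hat d\lesssim1$ where it is zero. We claim that
\begin{equation}\label{positive}
3y\Im(J-L_\varrho)\ge\frac{1-C(\fe+\fe^2)}{1+\hat d^2}.
\end{equation}
If $Q_1=P_1=0$, the left side equals $\Tr(\hat D^2+1)^{-1}\ge(1+\hat d^2)^{-1}$, since $\hat D$ is Hermitian. For $\|Q_1\|\le1/2$ the claim follows from the bounds
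\[
\|(\hat D-\ii-Q_1)^{-1}-(\hat D-\ii)^{-1}\|\lesssim\frac{\|Q_1\|}{1+\hat d^2},\qquad\|(\hat D-\ii)^{-1}-\one(|\delta_{ij}|>\varrho\sigma)\hat D^{-1}\|\lesssim\frac1{1+\hat d^2}.
\]
For $\|Q_1\|>1/2$ it suffices to show $y|J-L_\varrho|\lesssim\fe^2/(1+\hat d^2)$. If $\hat d\ge C\|Q_1\|$, this follows from the Neumann series. Otherwise it follows from $y|J|\lesssim1$ and $y|L_\varrho|\lesssim(1+\|P_1\|)/(1+\hat d)$. This proves~\eqref{positive}.

Fix $y$ so large that the expectation of the numerator in~\eqref{positive} is at least $1/2$. Apply~\eqref{symderiv} with $\Psi=\Im u(\ii y)$. The negative part of $\nu_{ij}$ is supported on $|w|\lesssim N^{-\eps}$, where $d\gtrsim1/\sigma$, so it contributes $O_y(N^{1/4+4\eps}\sigma^2)=o(1)$. The positive part has a non-negative integrand. If $r_ir_j>0$, it gives mass at least $cN^{-2}$ to a set where $\hat d\lesssim1$. Hence $\partial_\theta\E\Im u(\ii y)\ge c/y-o(1)$. Together with the case $\theta=0$ of Proposition~\ref{prop:comp}, this gives
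\[
\E\Im u(\ii y)(H)\ge\E\Im u(\ii y)(\widetilde H)+c/y-o(1).
\]

\smallskip\noindent\emph{Step 3: Localisation.}
We have $\Im u(\ii y)=\sum_jy/(x_j^2+y^2)$. The terms with $|x_j|>y'$ sum to at most $2(y/y')\Im u(\ii y')$. By~\eqref{largey} this has expectation $O(yy'^{-2/3})$. For large fixed $y'$, let $F$ be $y/(x^2+y^2)$ times a smooth cutoff that equals one on $[-y',y']$. Then $\E\sum_jF(x_j)$ is larger for $H$ than for $\widetilde H$ by at least $c/(2y)-o(1)$. Result (I) for $\widetilde H$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
If $\varphi\to0$, then Assumption~\ref{ass:A} holds because $Ns_{ij}\sim1$, and Theorem~\ref{thm:main} applies.

Suppose that $0<\limsup\varphi<\infty$. Choose $s_n\to\infty$ and $\mu_n\in\mathcal M$ with $s_n^4\mu_n(s_n<|x|\le s_n+\sqrt{s_n})\ge c$, and even $N$ with $|N-s_n^2|\le1$. Entries with law $\mu_n$ satisfy the hypotheses of Proposition~\ref{prop:res}. This proves (ii), and (i) in this case.

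Suppose finally that $\varphi$ is unbounded. Note that $\varphi(s)\le s^2$ by Chebyshev's inequality. We apply Lemma~\ref{lem:peak} with
\[
(a_-,a_+)=\begin{cases}(3/2-2\eps,\ 3)&\text{if }\varphi(s)s^{-3/2+2\eps}\text{ is unbounded},\\(0,\ 3/2-\eps)&\text{otherwise},\end{cases}
\]
and obtain points $s_n$. Choose $\mu_n\in\mathcal M$ attaining at least half of $\varphi(s_n)$, and $N$ as before. Let each $\chi_{ij}$ independently have law $\mu_n$ with probability $p=1/\varphi(s_n)$, and be Gaussian otherwise.

Since $p\varphi(s)\lesssim1$ for $s\lesssim s_n$, the window bounds in~\eqref{tails} hold. So does the lower bound in Proposition~\ref{prop:res}. The contribution of $\mu_n$ to the second moment above $\sqrt N$ is at most $p\lesssim N^{-3/4+\eps}$ in the first case. In the second case it is $O(p\int_{s_n/2}^\infty\varphi(s)s^{-5/2}\dd s)=O(N^{-3/4})$. Hence Proposition~\ref{prop:res} applies to this mixture and provides $F$.

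It remains to fix the set $\pi$ of positions that carry $\mu_n$. Given $\pi$, the entries have laws in $\mathcal M$, and~\eqref{bN} prescribes a shift $\fs(\pi)$. This is a sum of independent terms with total mean $\fs=0$. By the bound on~\eqref{bN} stated after~\eqref{tails}, an entry with law $\mu_n$ contributes $O(N^\eps/(pN^2))$. A Gaussian entry contributes $O(\sigma N^{-2})$. As $p\gtrsim1/N$, we get $\E\fs(\pi)^2\to0$. Since $F\ge0$,
\[
\E\sum_jF\big(x_j+\fs(\pi)\big)\ge\E\sum_jF(x_j)-C\,\E\big[\min\{1,|\fs(\pi)|\}\Im u(\ii)\big],
\]
and the last term tends to zero. So for each $n$ there is a deterministic $\pi$ along which the left side of~\eqref{univ}, with $k=1$, stays bounded away from zero.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{lem:match}
Let $\chi$ be a centred random vector in $\R$ or $\R^2$ with covariance at least $c$ and $\E|\chi|^3\le C$. Let $g$ be a centred Gaussian vector with bounded covariance. For a small constant $t>0$ there is a centred $\hat\chi$, independent of $g$, with covariance at least $c/2$ and all moments bounded, such that $\hat\chi+\sqrt t\,g$ and $\chi$ have the same moments up to order three.
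\end{lemma}
\begin{proof}
Write the third moment tensor of $\chi$ as $\sum_{l\le4}c_lv_l^{\otimes3}$, with unit vectors $v_l$ and $0\le c_l\lesssim1$. For a large constant $K$, put mass $p_l=c_l/(6K^3)$ at $2Kv_l$ and mass $2p_l$ at $-Kv_l$. These atoms have mean zero, the required third moments, and second moments $O(1/K)$. Put the remaining mass on a centred Gaussian, chosen so that the total covariance is $\operatorname{Cov}\chi-t\operatorname{Cov}g$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $\chi=(\chi_l)$ have independent centred entries with $\E|\chi_l|^2\sim1$. Suppose that $\E[|\chi_l|^2;|\chi_l|>K]$ is at most a sufficiently small constant, for some large constant $K$. Then every matrix $B$ satisfies
\[
\P\big(\|B\chi\|\le c\|B\|_\hs\big)\le C\exp\big(-c\|B\|_\hs^2/\|B\|^2\big).
\]
\end{lemma}
The hypothesis holds for the rows of $\sqrt NW_\theta$ by~\eqref{tails} and~\eqref{trunc}.
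\begin{proof}
Let $B_l$ be the columns of $B$ and $\mathcal T=\{l:|\chi_l|\le K\}$. By Chernoff's bound, $\sum_{l\in\mathcal T}\|B_l\|^2\ge\|B\|_\hs^2/4$ outside an event of the stated probability. Condition on $\mathcal T$ and on the coordinates outside it. The remaining coordinates are independent and bounded, with variances at least $c$. So $\|B\chi\|^2$ has conditional mean at least $c\|B\|_\hs^2$. The function $\|B\chi\|$ is convex and $\|B\|$-Lipschitz, and Talagrand's concentration inequality~\cite{Tal} gives the claim.
\end{proof}

The last lemma is a form of the classical selection of P\'olya peaks.

\begin{lemma}\label{lem:peak}
Let $\varphi\ge0$ be locally bounded on $[1,\infty)$ and let $0\le a_-<a_+$. Suppose that $\varphi(s)s^{-a_-}$ is unbounded and $\varphi(s)s^{-a_+}\to0$. Put $g(x)=\max\{x^{a_-},x^{a_+}\}$. Then there are $s_n\to\infty$ with $\varphi(s_n)s_n^{-a_-}\to\infty$ and $\varphi(s)\le2\varphi(s_n)g(s/s_n)$ for all $s\ge1$.
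\end{lemma}
\begin{proof}
Let $s_n$ attain at least half of the supremum of the bounded function $\varphi(s)/g(s/n)$. The inequality follows from $g(s/n)\le g(s/s_n)g(s_n/n)$. Moreover, $2\varphi(s_n)s_n^{-a_-}\ge\sup_{s\le n}\varphi(s)s^{-a_-}\to\infty$, which also forces $s_n\to\infty$.
\end{proof}

\end{document}
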